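# Exact Skyrmion Crystals and Spin Spirals in Mott Insulators of Spin-Orbit Coupled Bosons

Claude

*Autonomous unpublished manuscript*

Simulations and variational calculations indicate that Mott insulators of spin-orbit coupled bosons support spin spirals and a $3\times3$ Skyrmion crystal. We prove that both orders occur in the classical superexchange model. Allowing spin-dependent tunneling and a Zeeman field, we find nearest-neighbor couplings for which an explicit Skyrmion crystal is the unique ground state, up to translation, among all spin configurations. It survives every sufficiently weak short-range perturbation that respects translations, and it retains long-range order at nonzero temperature in two dimensions. For the pure Rashba model at zero field, we establish an open period-four spiral phase, a curve of exactly incommensurate spirals, and a family of noncoplanar ground states.

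*Introduction.*—Spin-orbit (SO) coupling adds Dzyaloshinskii-Moriya (DM) and compass terms to the superexchange of a Bose Mott insulator [1–3]. By Monte Carlo annealing of the resulting classical model, Cole, Zhang, Paramekanti and Trivedi [1] found two spiral phases and a $3\times3$ Skyrmion crystal (SkX). Radić *et al.* [2] obtained related textures. Dynamical mean field theory [4], tensor networks [5] and minimization within a $3\times3$ ansatz [6] have since supported this picture. All of these methods use a finite cluster or a trial family, so they cannot exclude a better state of longer period. Exact ground states are known on an anisotropic line of SO couplings, but they are collinear [7].

For continuum chiral magnets, single Skyrmions have been shown to minimize the energy in their topological sector [8]. Crystals have been constructed by bifurcation, with stability examined at fixed periodicity [9], and as exact solutions lying above the uniform state [10]. We know of no earlier proof that a Skyrmion crystal is the ground state of a lattice model with DM interactions.

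The main result of this Letter is such a proof. We tune the couplings so that the Luttinger-Tisza bound [11] is attained on two inequivalent sets of wave vectors, which together carry every nonzero harmonic of the crystal. Noncoplanar states attaining this bound are familiar in frustrated Heisenberg models [12], and Hayami has stressed that favorable higher harmonics stabilize square Skyrmion crystals [13]. Here that mechanism becomes exact.

As in the phase diagram of Ref. [1], the spins are classical throughout. Our SkX theorem concerns an open set of couplings outside the two-parameter plane of Ref. [1]. Our spiral results lie in that plane.

*Model.*—We take two-component bosons on the square lattice, with sites $i=(x,y)$ and

$$H=-\sum_{i,\,\delta=\hat x,\hat y}(\psi_i^\dagger T_\delta\psi_{i+\delta}+{\rm h.c.})+\frac12\sum_{i\sigma\sigma'}U_{\sigma\sigma'}:\!n_{i\sigma}n_{i\sigma'}\!:+\,\Omega\sum_i(n_{i\uparrow}-n_{i\downarrow}).\tag{1}$$

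Here $T_{\hat x}={\rm diag}(t_\uparrow,t_\downarrow)+it_s\sigma_y$ and $T_{\hat y}={\rm diag}(t_\uparrow,t_\downarrow)-it_s\sigma_x$. The detuning $\Omega$ is of the order of the superexchange $J$. At unit filling, second order perturbation theory [14] gives the following energy, in units of $J$, for unit vectors $\vec S_i=(X_i,Y_i,Z_i)$:

$$\begin{aligned}E=-\sum_i\Big[&\,cX_iX_{i+\hat x}+Y_iY_{i+\hat x}+gZ_iZ_{i+\hat x}+D(Z_iX_{i+\hat x}-X_iZ_{i+\hat x})\\+&\,X_iX_{i+\hat y}+cY_iY_{i+\hat y}+gZ_iZ_{i+\hat y}+D(Z_iY_{i+\hat y}-Y_iZ_{i+\hat y})\Big]+h\sum_iZ_i.\end{aligned}\tag{2}$$

TABLE I. Couplings in Eq. (2), with $\lambda_\sigma=U_{\uparrow\downarrow}/U_{\sigma\sigma}$, $t^2=t_\uparrow t_\downarrow+t_s^2$ and $J=t^2/U_{\uparrow\downarrow}$.

| Coupling | Value |
|---|---|
| $c$ | $(t_\uparrow t_\downarrow-t_s^2)/t^2$ |
| $g$ | $\sum_\sigma(\lambda_\sigma-\frac12)(t_\sigma^2-t_s^2)/t^2$ |
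| $D$ | $t_s\sum_\sigma\lambda_\sigma t_\sigma/t^2$ |
| $h$ | $\Omega/J-4(\lambda_\uparrow t_\uparrow^2-\lambda_\downarrow t_\downarrow^2)/t^2$ |

The Rashba model of Ref. [1] has $t_\sigma=t\cos\alpha$, $t_s=t\sin\alpha$, $\lambda_\sigma=\lambda$ and $\Omega=0$, with $0\le\alpha\le\pi/2$. Then

$$c=\cos2\alpha,\qquad g=(2\lambda-1)c,\qquad D=\lambda\sin2\alpha,\qquad h=0.\tag{3}$$

*Global energy bound.*—On an $L\times L$ torus, choose $\mu$ and $m$ with $h=2(\mu-2g)m$, and expand $\vec S_i+m\hat z=\sum_q\Phi_qe^{i(q_xx+q_yy)}$. Since $|\vec S_i|=1$,

$$E/L^2=-\mu-(\mu-2g)m^2+\sum_q\Phi_q^\dagger M(q)\Phi_q.\tag{4}$$

With $u=\cos q_x$ and $v=\cos q_y$, the matrix is

$$M(q)=\begin{pmatrix}\mu-cu-v&0&iD\sin q_x\\0&\mu-u-cv&iD\sin q_y\\-iD\sin q_x&-iD\sin q_y&\mu-g(u+v)\end{pmatrix}.$$

Its positivity is decided by three quadratic polynomials:

$$\begin{aligned}p_0(u)&=[\mu-(1+c)u](\mu-2gu)-2D^2(1-u^2),\\p_\pm(u)&=(\mu\mp1-cu)[\mu-g(u\pm1)]-D^2(1-u^2).\end{aligned}$$

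**Lemma 1.** *If $\mu>1+|c|$ and $p_0,p_\pm\ge0$ on $[-1,1]$, then $M(q)\ge0$ for all $q$.*

*Proof.* By interlacing, two eigenvalues of $M$ are at least $\mu-1-|c|>0$. It remains to check $P(u,v)=\det M$. This is a symmetric polynomial of degree at most three, so at fixed $u+v$ it is affine in $(u-v)^2$. Let $\pm$ be the sign of $u+v$. Then

$$P(u,v)=\theta\,P\!\left(\tfrac{u+v}2,\tfrac{u+v}2\right)+(1-\theta)P(u+v\mp1,\pm1),\qquad\theta=1-\frac{(u-v)^2}{(2-|u+v|)^2},\tag{5}$$

where $0\le\theta\le1$ and we set $\theta=1$ if $u=v$. Finally, $P(u,u)=[\mu-(1+c)u]\,p_0(u)$ and $P(u,\pm1)=(\mu-u\mp c)\,p_\pm(u)$. ∎

When Lemma 1 applies, any configuration of unit spins built from null vectors of $M$ is a global minimum.

*Skyrmion crystal.*—Consider the couplings

$$c=\frac{2\sqrt6-7}5,\qquad g=\frac{11-6\sqrt6}5,\qquad D=\frac{\sqrt{39-4\sqrt6}}5,\qquad h=2(\mu-2g)m,\tag{6}$$

with $\mu=(14+\sqrt6)/10$ and $m$ defined in Eq. (11) below. Numerically, $(c,g,D,h)\approx(-0.420,-0.739,1.081,1.817)$.

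By a perturbation of size $\varepsilon$ we mean the sum $V$ of all translates of a function of finitely many spins, of fixed range and with $C^2$ norm at most $\varepsilon$. This includes changes in all four couplings, further-neighbor exchange and multispin terms.

**Theorem 1.** *Let $L$ be any multiple of 3.*

*(i) At the couplings (6), $E$ has exactly nine ground states. They are the translates of the crystal in Table II, which has one Skyrmion per $3\times3$ cell.*

*(ii) There is an $\varepsilon_0>0$, independent of $L$, such that $E+V$ has exactly nine ground states whenever $\varepsilon<\varepsilon_0$. They are the translates of a $3\times3$ crystal within $O(\varepsilon)$ of that in (i).*

*(iii) Fix such a $V$ and any $\delta>0$. Consider the Gibbs measure in any rectangle, with the outside spins fixed to one of these ground states $s$. At all sufficiently low temperatures $T$,*

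$${\rm Prob}(|\vec S_i-\vec s_i|>\delta)\le e^{-k/T}.$$

*The constant $k>0$ and the temperature threshold do not depend on the site or the rectangle. In particular, at least nine Gibbs states with long-range SkX order coexist.*

We construct the crystal here. Uniqueness, (ii) and (iii) are proved in the Supplementary Material.

Substituting Eq. (6) gives

$$p_0(u)=p_+(u)=-2g\,(u+\tfrac12)^2,\qquad p_-(u)\approx1.227+2.336u+1.479u^2>0.\tag{7}$$

Hence $M\ge0$. By Eq. (5), $M$ is singular only at the eight points $q=2\pi k/3$ with $k\in\{-1,0,1\}^2\setminus\{0\}$. The null vectors are $(-ik_1,-ik_2,\rho_k)$, where $\rho_k=\rho$ for axial $k$ and $\rho_k=\tau$ for diagonal $k$, with

$$\rho=\sqrt{(9-2\sqrt6)/19},\qquad\tau=\nu\rho,\qquad\nu=2+\sqrt6.$$

The bound is therefore attained precisely by unit vector fields of the form

$$\vec S_i=-m\hat z+\frac12\sum_{k\ne0}a_k\,(-ik_1,-ik_2,\rho_k)\,e^{2\pi i(k_1x+k_2y)/3},\qquad a_{-k}=\bar a_k.\tag{8}$$

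Write $a,b,e,f$ for the amplitudes at $k=(1,0),(0,1),(1,1),(1,-1)$. The bilinear product of the null vectors at $k$ and $l$ is $\rho_k\rho_l-k\cdot l$. The Fourier components of $|\vec S_i|^2=1$ thus read

$$\begin{aligned}A_0a+A_1\bar a^2&=A_2(bf+\bar be)+A_3\bar e\bar f,&&\text{(9a)}\\A_0b+A_1\bar b^2&=A_2(a\bar f+\bar ae)+A_3\bar ef,&&\text{(9b)}\\B_0e-B_1\bar e^2&=B_2ab-B_3(\bar a\bar f+\bar bf),&&\text{(9c)}\\B_0f-B_1\bar f^2&=B_2a\bar b-B_3(\bar a\bar e+be),&&\text{(9d)}\\2(1-m^2)&=(1+\rho^2)(|a|^2+|b|^2)+(2+\tau^2)(|e|^2+|f|^2),&&\text{(9e)}\end{aligned}$$

where

$$(A_0,\dots,A_3)=(4m\rho,\ 1-\rho^2,\ 2+2\rho\tau,\ 2\tau^2),\qquad(B_0,\dots,B_3)=(4m\tau,\ \tau^2-2,\ 2\rho^2,\ 2-2\rho\tau).$$

Set $a=b>0$ and $e=f=\kappa a$ with $\kappa$ real. Eliminating $m$ between (9a) and (9c) gives

$$\nu\kappa\,(A_3\kappa^2+2A_2\kappa-A_1)=B_1\kappa^2-2B_3\kappa+B_2.\tag{10}$$

With rounded coefficients this is $38.028\kappa^3+32.618\kappa^2-3.3307\kappa-0.43169=0$. By Descartes' rule it has exactly one positive root, which lies between $0.1573$ and $0.1574$. We define $a>0$ and $m$ by

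$$4m\rho=a(A_3\kappa^2+2A_2\kappa-A_1),\qquad m^2+[1+\rho^2+(2+\tau^2)\kappa^2]a^2=1.\tag{11}$$

This gives $a\approx0.817$ and $m\approx0.291$. All of Eqs. (9) now hold, so we have an exact ground state.

TABLE II. Spins in the unit cell. The others follow by rotating sites and spins together through multiples of $90^\circ$.

| Site | Exact spin | Rounded value |
|---|---|---|
| $(0,0)$ | $(0,0,1)$ | $(0,0,1)$ |
| $(1,0)$ | $\big(\frac{\sqrt3}2(a+2e),\ 0,\ -m+\frac12\rho a-\tau e\big)$ | $(0.930,0,-0.367)$ |
| $(1,1)$ | $\big(\frac{\sqrt3}2(a-e),\ \frac{\sqrt3}2(a-e),\ -m-\rho a+\frac12\tau e\big)$ | $(0.596,0.596,-0.538)$ |

To find the Skyrmion number, triangulate the lattice and interpolate geodesically [15]. Triangles that do not contain the central site map into the southern hemisphere. Those that contain it wind once around the north pole. Points near that pole are covered exactly once, so the degree has magnitude one.

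*Spirals and noncoplanar states of the Rashba model.*—The same bound solves parts of the phase diagram of Ref. [1] itself. Define $\vec n_\pm(\phi)=(\sin\phi/\sqrt2,\ \pm\sin\phi/\sqrt2,\ \cos\phi)$.

**Theorem 2.** *The following hold for the couplings (3).*

<u>Spiral-2</u>: *Let $\alpha=\pi/4$ and $0<\lambda<\frac14\sqrt{14+8\sqrt2}\approx1.258$. Put $\mu=\frac12+\sqrt{\frac14+\lambda^2}$. For $L$ divisible by 4, the minimal energy per site is $-\mu$. The ground states are exactly the eight translates and rotations of*

$$\vec S_i\propto\big(\lambda\sin\phi,\ 0,\ (\mu-1)\cos\phi\big),\qquad\phi=\pi x/2+\pi/4.$$

*On an open neighborhood of this segment in the $(\alpha,\lambda)$ plane, independent of $L$, the ground states remain eight $4\times1$ spirals.*

<u>Spiral-1</u>: *Let $\lambda>1$ and $\cos2\alpha=1/(4\lambda-3)$. The spiral $\vec S_i=\vec n_+(q(x+y))$ with $\tan q=\sqrt2\,\lambda\tan\alpha$ minimizes the energy per site. Along this curve $q$ takes every value in $(0,\pi/2)$. When $q/\pi$ is irrational, no periodic state attains the minimum.*

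<u>Noncoplanar crystals</u>: *Let $\lambda\ge2$ and $\cos2\alpha=-1/(4\lambda-1)$. For every $\chi$,*

$$\vec S_i=\cos\chi\;\vec n_+\!\big(\tfrac\pi2(x+y)\big)+\sin\chi\;\vec n_-\!\big(\tfrac\pi2(x-y+1)\big)$$

*is a ground state. It is noncoplanar unless $\sin2\chi=0$.*

The proofs are in the Supplementary Material. The second statement establishes incommensurability, which the finite lattices of Ref. [1] could only suggest. The noncoplanar states of the third are absent from the list of ground states given there.

*Experimental implications.*—The couplings (6) arise from purely repulsive interactions. Choose $t_\downarrow=2t_\uparrow$. In Table I, $c$ then fixes $t_s$, the values of $g$ and $D$ give two independent linear equations for the $\lambda_\sigma$, and $h$ fixes $\Omega$:

$$t_s\approx2.213\,t_\uparrow,\qquad\lambda_\uparrow\approx1.735,\qquad\lambda_\downarrow\approx0.817,\qquad\Omega\approx0.93J.$$

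By Theorem 1(ii), none of these values needs to be tuned exactly. For Bragg scattering, Eq. (8) predicts four axial and four diagonal peaks. In the $zz$ channel their intensity ratio, diagonal to axial, is $(\nu\kappa)^2\approx0.49$.

The values of $c$ and $D$ in Eq. (6) are those of the Rashba model at $\alpha\approx0.319\pi$ and $\lambda\approx1.19$. Our point differs from that one by the field and by the Ising coupling, which is $-0.74$ instead of $-0.58$. We have not estimated $\varepsilon_0$, so we do not prove that the SkX phase extends to the plane (3). A proof for quantum spins $1/2$ also remains open.

# Supplementary Material

## DERIVATION OF THE EXCHANGE COUPLINGS

Let $K$ be the inverse interaction energy on the symmetric states of two spins, extended by zero on the singlet. With $P_\sigma$ the projector on spin $\sigma$, and upper signs for $\uparrow$,

$$4U_{\uparrow\downarrow}K=\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y+\sum_\sigma[(2\lambda_\sigma+1)\pm(2\lambda_\sigma-1)\sigma_z]\otimes P_\sigma.$$

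Virtual hopping across a bond gives $-2(1\otimes T^\dagger)K(1\otimes T)-2(T\otimes1)K(T^\dagger\otimes1)$. For $T=T_{\hat x}$,

$$\begin{aligned}T^\dagger\sigma_yT&=t^2\sigma_y,\\T^\dagger\sigma_xT&=(t_\uparrow t_\downarrow-t_s^2)\sigma_x-t_s(t_\uparrow+t_\downarrow)\sigma_z-t_s(t_\uparrow-t_\downarrow),\\T^\dagger P_\sigma T&=\tfrac12(t_\sigma^2+t_s^2)\pm\tfrac12(t_\sigma^2-t_s^2)\sigma_z\pm t_\sigma t_s\sigma_x.\end{aligned}$$

The second process follows from the first by exchanging the sites and reversing $t_s$. The single-site $\sigma_x$ terms are odd in $t_s$, so they cancel between the two $x$ bonds at a site. The $y$ bonds follow by rotation. Collecting terms and replacing $\vec\sigma_i$ by $\vec S_i$ gives Eq. (2) and Table I.

## UNIQUENESS OF THE SKYRMION CRYSTAL

We find all complex solutions of Eqs. (9), with $m$ fixed by Eq. (11). To four decimals,

$$(A_1,A_2,A_3)=(0.7842,\ 3.9208,\ 8.5465),\qquad(B_1,B_2,B_3)=(2.2733,\ 0.4317,\ 0.0792).$$

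Also $0.539<A_0<0.542$, $2.40<B_0<2.41$ and $1.830<2(1-m^2)<1.832$.

The equations are invariant under the reflection $a\leftrightarrow b$, $f\to\bar f$. They are also invariant under translations, which multiply $a$ and $b$ by independent cube roots of unity. We may therefore assume $|a|\ge|b|$ and $|\arg a|,|\arg b|\le\pi/3$.

**Step 1: The diagonal amplitudes are small.** Put $n=|a|^2+|b|^2$ and $r=\max(|e|,|f|)$. Equation (9e) gives $n<1.51$ and $r<0.541$. Hence $|a|<1.23$ and $|a|+|b|<1.74$. Equations (9c) and (9d) then imply

$$r(2.26-2.28r)\le0.432|ab|<0.327.$$

The left side is concave and exceeds $0.327$ at both $r=0.18$ and $r=0.541$. Thus

$$r<0.18,\qquad r\le0.234|ab|.\tag{S1}$$

Now (9e) gives $1.83<1.216n+0.172n^2$. This forces $n>1.27$, so $|a|>0.79$.

**Step 2: If $|a|\ge0.7$, then $a$ is real and $f=\bar e$.** This step does not use $|a|\ge|b|$. Write $a=a'+ia''$, $\zeta=e+\bar f$ and $\eta=e-\bar f$. The imaginary part of (9a) is

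$$(2A_1a'-A_0)\,a''+{\rm Im}\big[\,\overline{(A_2b-A_3\zeta/2)}\;\eta\,\big]=0.\tag{S2}$$

Subtracting the conjugate of (9d) from (9c) gives

$$(B_0-B_3a')\,\eta-(B_1\bar\zeta+B_3\bar b)\,\bar\eta=ia''(2B_2b+B_3\zeta).\tag{S3}$$

Since $a'\ge0.35$, we have $2A_1a'-A_0>0$. If $b=0$, then $e=f=0$ by (S1), and (S2) proves the claim. Otherwise (S1) gives $|\zeta|<0.36$ and $|\zeta|\le0.576|b|$, so

$$\frac{|B_1\bar\zeta+B_3\bar b|}{B_0-B_3a'}<0.40,\qquad\frac{B_3|\zeta|}{2B_2|b|}<0.06,\qquad\frac{A_3|\zeta|}{2A_2|b|}<0.63.$$

The arcsines of these bounds are less than $24^\circ$, $4^\circ$ and $40^\circ$.

Suppose $a''\ne0$. By (S3), $\eta$ is nonzero and its direction is within $28^\circ$ of that of $ia''b$. The direction of $A_2b-A_3\zeta/2$ is within $40^\circ$ of that of $b$. Since $68^\circ<90^\circ$, both terms of (S2) have the sign of $a''$, which is impossible. Hence $a''=0$, and (S3) gives $\eta=0$.

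**Step 3: The solution has fourfold symmetry.** Now $a>0.79$ is real. Equations (9a) and (S1) give

$$|b|^2\ge\frac{0.539+0.784a}{1.835+0.468a}>0.52.$$

The reflected version of Step 2 therefore applies. It shows that $b>0.7$ is real and that $f=e$, so $e$ is real too. The difference of (9a) and (9b) becomes

$$(a-b)\,[A_0+A_1(a+b)+2A_2e]=0.\tag{S4}$$

The bracket exceeds $1.70-1.42>0$, so $a=b$. Equation (9c) now reads $e(B_0-B_1e+2B_3a)=B_2a^2$, which gives $e>0$. Thus $e/a$ is the positive root of Eq. (10), and (9a) fixes $a$. This proves Theorem 1(i).

**Step 4: The solution is nondegenerate.** We will need the linearization of Eqs. (9) to have trivial kernel. Let $(\dot a,\dot b,\dot e,\dot f)$ lie in that kernel.

Since $a''=\eta=0$ at the solution, $(\dot a'',\dot\eta)$ satisfies (S2) and (S3) with frozen coefficients. It vanishes by the argument of Step 2. Together with the reflected argument, this makes all four variations real, with $\dot e=\dot f$. Linearizing (S4) gives $\dot a=\dot b$. Equations (9c) and (9e) then give

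$$(B_0-2B_1e+2B_3a)\dot e=2(B_2a-B_3e)\dot a,\qquad(1+\rho^2)a\dot a+(2+\tau^2)e\dot e=0.$$

All four coefficients are positive, so $\dot a=\dot e=0$.

## DETAILS OF THE GROUND STATES OF THE RASHBA MODEL

Here $m=0$, and $\mu>1+|c|$ in each case.

**Spiral-2:** We have $c=g=0$ and $D^2=\lambda^2=\mu(\mu-1)$. Hence

$$p_+=\lambda^2u^2,\qquad p_-=2\mu+\lambda^2u^2,\qquad p_0=\mu[2(\mu-1)u^2-u+2-\mu].$$

For $\mu\le5/4$, the minimum of $p_0$ on $[-1,1]$ is $p_0(1)>0$. For $5/4<\mu<(6+\sqrt2)/4$, its discriminant is negative. The upper limit on $\mu$ is the stated limit on $\lambda$.

By Eq. (5), $M\ge0$ is singular only at $(\pm\pi/2,0)$ and $(0,\pm\pi/2)$. With $\rho_0=(\mu-1)/\lambda\in(0,1)$, the null fields are

$$\vec S_i={\rm Re}\big[a(-i,0,\rho_0)e^{i\pi x/2}+b(0,-i,\rho_0)e^{i\pi y/2}\big].$$

Unit length is equivalent to

$$ab=a\bar b=0,\qquad{\rm Re}\,a^2={\rm Re}\,b^2=0,\qquad(1+\rho_0^2)(|a|^2+|b|^2)=2.$$

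The solutions are the eight stated spirals. At one with $b=0$, the linearized equations are $\dot b=0$ and ${\rm Re}(a\dot a)={\rm Re}(\bar a\dot a)=0$. They force $\dot a=0$, so the solutions are nondegenerate. Persistence on an open set follows from the next section.

**Spiral-1:** On this curve $1+c=2g$ and $0<c<1$. Take $\mu^2=4g^2+2D^2$. Then $p_0=(\mu u-2g)^2$ and $p_-\ge\mu^2-D^2>0$. With $\Delta=\mu-2g$, $\gamma=(1-c)/2$ and $w=(1-u)/2$,

$$p_+=\Delta^2-2\Delta(\mu+\gamma)w+(\mu^2+2D^2-4g\gamma)w^2.$$

Since $D^2=4\lambda^2g\gamma$, the discriminant is negative if $2\mu+\gamma+4g<8\lambda^2g$. Now use $\mu\le2g+2\lambda^2\gamma$, $\gamma=2c(\lambda-1)$ and $g=c(2\lambda-1)$. It then suffices that $4\lambda^2+1<4(2\lambda-1)(\lambda+1)$, which holds for $\lambda>1$.

Thus $M\ge0$, and it is singular only at $(\pm q,\pm q)$ with $\cos q=2g/\mu$, that is, $\tan q=\sqrt2\lambda\tan\alpha$. The stated spiral has energy per site $-2g\cos q-\sqrt2D\sin q=-\mu$, so it attains the bound. For irrational $q/\pi$, a periodic state has no Fourier weight at the singular points. By Eq. (4) its energy is strictly higher.

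**Noncoplanar crystals:** Here $2g=-(1+c)$ and $-1/7\le c<0$. Take $\mu=\sqrt2D>2.7$. Then

$$p_0=[\mu^2-(1+c)^2]u^2,\qquad p_+\ge\mu(\mu-\tfrac87)-\tfrac12\mu^2>0,\qquad p_-\ge\mu(\mu-1)-\tfrac12\mu^2>0.$$

The null vectors at $(\pi/2,\pm\pi/2)$ are $(-i,\mp i,\sqrt2)$, so both spirals in the superposition are null fields. Their scalar product at a site is $\cos[\frac\pi2(x+y)]\cos[\frac\pi2(x-y+1)]$. It vanishes because $x+y$ and $x-y+1$ have opposite parity. Every such superposition therefore has unit length and is a ground state.

For $\sin2\chi\ne0$, the spins on the two sublattices span two different vertical planes, so the state is noncoplanar.

## STABILITY OF THE COMMENSURATE PHASES

Let $\mathcal G$ be the set of nine crystals, with period $\ell=3$, or of eight spirals, with $\ell=4$. Let $E_0$ be their energy. In both cases, distinct members of $\mathcal G$ differ at every site. Lattice distances are taken in the maximum norm, and neighbors include diagonal ones. The constants $k,C>0$ may change between lines but do not depend on $L$.

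Given a configuration $S$, label each site $i$ by the $s\in\mathcal G$ that minimizes $|\vec S_i-\vec s_i|$. Break ties by a fixed ordering of the spin values, and call the minimum $\xi_i$. A *wall site* is one that has a differently labeled neighbor. Define

$$w_i=\xi_i^2+\mathbf 1[i\text{ is a wall site}],\qquad W(S)=\sum_iw_i.$$

**Lemma 2.** $E(S)-E_0\ge kW(S)$.

*Proof.* First, $\det M\ge k|q-Q|^2$ near each singular point $Q$. Near a zero $(u_0,1)$, Eq. (5) gives $P\ge k[(1-v)+(u+v-1-u_0)^2]$. Near $(-\frac12,-\frac12)$ it gives $P\ge k[(u+v+1)^2+(u-v)^2]$. The lowest eigenvalue of $M$ thus grows at least quadratically, and the other two are bounded away from zero.

Let $d_i$ be the Euclidean distance of $\vec S+m\hat z$ from the space of null fields, both restricted to an $\ell\times\ell$ window containing $i$ and its neighbors. That space is translation invariant, so

$$\sum_id_i^2=L^2\sum_q\Phi_q^\dagger N(q)\Phi_q$$

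for a smooth matrix $N\ge0$. Near $Q$, the plane wave formed from the lowest eigenvector of $M(q)$ is within $C|q-Q|$ of a null field on the window. Hence $N\le CM$ near $Q$. Elsewhere $M$ is positive definite, so the same bound holds. This gives $\sum_id_i^2\le C(E-E_0)$.

Now regard $d_i^2$ as a smooth function of the unit spins in the window. It vanishes exactly on $\mathcal G$. Its Hessian there is positive definite, because a tangent null field would solve the linearized length constraints, which have trivial kernel. By compactness,

$$d_i^2\ge k\min_{s\in\mathcal G}\sum_{j\in\rm window}|\vec S_j-\vec s_j|^2.$$

The last sum is at least $\xi_i^2$. If $i$ is a wall site, then every $s$ disagrees with the label somewhere in the window, and the sum is bounded below by a positive constant. So $d_i^2\ge kw_i$. ∎

**Continuation of the ground states:** Add a perturbation $V$ of size $\varepsilon$. For the spirals we also require invariance under the joint $90^\circ$ rotation of sites and spins, which holds when $\alpha$ and $\lambda$ are varied.

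By Lemma 2, each $s\in\mathcal G$ is a nondegenerate minimum among $\ell$-periodic states. It therefore continues to a locally unique periodic critical point $\tilde s=s+O(\varepsilon)$ of $E+V$. The energy gradient is periodic, so $\tilde s$ is stationary under every single-spin variation.

By local uniqueness, the symmetries permute the $\tilde s$ exactly as they permute the $s$. So the $\tilde s$ have equal energies and keep their periods, and $\tilde s_i$ depends only on the vector $\vec s_i$. We can thus choose a single diffeomorphism $\varphi$ of the sphere, within $O(\varepsilon)$ of the identity in $C^2$, with $\varphi(\vec s_i)=\tilde s_i$ for all $s$ and $i$.

**Global minimality:** Apply $\varphi$ at every site and set $\tilde E=(E+V)\circ\varphi$. Then $\tilde V=\tilde E-E$ is a perturbation of size $O(\varepsilon)$. It is stationary at each member of $\mathcal G$ and takes the same value on all of them. We claim that

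$$|\tilde V(S)-\tilde V(s)|\le C\varepsilon W(S).\tag{S5}$$

Let $\bar S$ be obtained by replacing each spin by the spin of its label, and tile the torus with $\ell\times\ell$ cells. A cell farther than a fixed distance from all walls contributes to $\tilde V(\bar S)$ exactly its ground state value. Each other cell deviates by $O(\varepsilon)$, and there are at most $CW$ of them.

Next expand $\tilde V(S)$ about $\bar S$. The linear term vanishes at sites far from walls and is $O(\varepsilon)$ at each remaining site. The remainder is $O(\varepsilon)\sum_i\xi_i^2$. This proves (S5).

For small $\varepsilon$, Lemma 2 and (S5) give

$$\tilde E(S)-\tilde E(s)\ge kW(S).\tag{S6}$$

Since $W=0$ only on $\mathcal G$, this proves Theorem 1(ii) and completes Theorem 2.

## LONG-RANGE ORDER AT NONZERO TEMPERATURE

Contour methods for continuous spins go back to Ref. [16]. We give a direct Peierls argument, using the fact that translations permute the nine crystals.

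We work with $\tilde E$. The change of variables $\varphi$ only multiplies the single-spin measure by a positive continuous density, the same at every site. Inequality (S6) applies to finite modifications of a ground state on $\mathbb Z^2$, by embedding them in a large torus. We may assume $\delta<1$. Let $b\ge2$ be an integer bounding the interaction range.

**Contours:** Call a site *bad* if $w_i>\delta^2$. A *contour* $\Gamma$ is a maximal set of bad sites connected by steps of length at most $R$, where $R$ is fixed below. Let $\Lambda_j$ be the set of sites within distance $j$ of $\Gamma$, and let $W_j=\sum_{i\in\Lambda_j}w_i$.

For each component $G$ of $\mathbb Z^2\setminus\Gamma$, the set $G\cap\Lambda_R$ is connected. This is the standard boundary connectivity argument [17]: $\Lambda_R$ is connected, and the elementary triangles that generate all cycles each lie in $\Lambda_R$ or avoid $\Gamma$. Since $G\cap\Lambda_R$ contains no bad site, it carries a single label $s^G$. We write $s^\infty$ for the label of the unbounded component.

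**Removing a contour:** Take $2b\le j\le R-2b$ and construct $S'$ as follows.

1. Keep the spins on $G\setminus\Lambda_j$ for the unbounded component.
2. For each bounded $G$, translate the spins on $G\setminus\Lambda_j$ by the vector in $\{-1,0,1\}^2$ that takes $s^G$ to $s^\infty$.
3. Fill the remaining sites with $s^\infty$.

Each translated piece stays in its component and out of interaction range of the other pieces. The boundary condition is respected, because bounded components lie inside the rectangle and $s^\infty=s$ whenever $\Lambda_j$ leaves it.

Let $S^0$ equal $S$ on $\Lambda_j$ and $s^G$ on each $G\setminus\Lambda_j$. Translation preserves the excess energy of each interior piece. So $\tilde E(S)-\tilde E(S')$ equals $\tilde E(S^0)-\tilde E(s^\infty)$, apart from interaction terms that straddle the boundary of $\Lambda_j$. Each such term contributes a mixed second difference about $s^G$, which is at most $C\sum\xi_i^2$ over its support. Applying (S6) to $S^0$ gives

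$$\tilde E(S)-\tilde E(S')\ge kW_j-C(W_{j+b}-W_{j-b}).\tag{S7}$$

Here $k$ and $C$ do not depend on $R$.

**Choosing the cut:** Suppose $C(W_{j+b}-W_{j-b})>kW_j/2$ for all $j=2b,4b,\dots,2nb$. Then

$$(1+k/2C)^n\,\delta^2|\Gamma|\le W_{(2n+1)b}\le5\,[2(2n+1)b+1]^2\,|\Gamma|.$$

This fails for a sufficiently large $n$ independent of $\Gamma$. Fix that $n$ and set $R=(2n+2)b$. Every contour then admits a $j$ for which

$$\tilde E(S)-\tilde E(S')\ge k\delta^2|\Gamma|/2.$$

**Summing over contours:** Fix $\Gamma$, $j$ and the labels $s^G$. The map on the retained spins is then a permutation of coordinates, so it preserves the product measure. At most $(2R+1)^2|\Gamma|$ spins are refilled. Let each of them vary in a fixed small cap around $s^\infty$, chosen so that the total cost is at most $k\delta^2|\Gamma|/4$. Comparing with the contribution of these configurations to the partition function, and summing over $j$ and the at most $9^{8|\Gamma|}$ label choices, gives

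$${\rm Prob}(\Gamma\text{ is a contour})\le C^{|\Gamma|}\,e^{-k\delta^2|\Gamma|/4T}.$$

If $|\vec S_i-\vec s_i|>\delta$, then either $i$ is bad or its label differs from the boundary label. In both cases some contour contains or surrounds $i$. There are at most $C^p$ such contours with $p$ sites. At low $T$ the sum over contours is therefore at most $e^{-k'/T}$ for some $k'>0$, uniformly in the site and the rectangle. Since $\varphi$ is Lipschitz and $\delta$ was arbitrary, Theorem 1(iii) follows. ∎

## AN EXACT CRYSTAL AT ZERO FIELD

In the spin model, the field can be replaced by an easy-plane term $\mathcal K\sum_iZ_i^2$. This term requires more than one boson per site, so the following is a statement about the spin model only.

Write $\rho_*,g_*,D_*$ for the values in the main text, and keep $c$ and $\mu$ as in Eq. (6). For any $\rho>0$ set

$$g=g_*\rho_*^2/\rho^2,\qquad D=D_*\rho_*/\rho,\qquad\mathcal K=\mu(\rho_*^2/\rho^2-1),\qquad h=0.$$

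The matrix $M$ is then multiplied on both sides by ${\rm diag}(1,1,\rho_*/\rho)$, so it remains nonnegative. Equations (8) and (9) apply with this $\rho$, with $\tau=\nu\rho$, and with $m=0$.

Let $\kappa$ be the positive root of $A_3\kappa^2+2A_2\kappa=A_1$. The symmetric ansatz solves Eqs. (9) if also $B_1\kappa^2-2B_3\kappa+B_2=0$. This expression is approximately $-0.054$ at $\rho^2=0.11$ and $+0.058$ at $\rho^2=0.13$, so it vanishes in between.

On that interval $0.12<\kappa<0.14$. The formulas of Table II then place the central spin at the north pole and the other eight in the southern hemisphere, pointing radially outward. The resulting crystal has one Skyrmion per cell and is an exact ground state of a time-reversal invariant model. We do not claim uniqueness at this point.
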